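\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\iC}{{\mathrm i}}
\newcommand{\Lie}{\mathsf{L}}
\newcommand{\w}{\wedge}
\newcommand{\lhk}{\mathbin{\lrcorner}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Embedding unimodular CR-structures]
      {Embedding unimodular CR-structures\\ by\\ imaginary displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bryant proved that a real-analytic unimodular CR-structure on a
$3$-manifold is induced by an embedding into a complex surface with a
holomorphic volume form, and that this surface is unique near the image.

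A short proof of this theorem is given. The surface is an open subset of
a line bundle over the $3$-manifold. Its volume form, and its
identification with any other such surface, are obtained by evaluating
a holomorphic function of one variable at~$\iC$. The
Cartan--K\"ahler Theorem is not used, and no manifold is constructed by
gluing.

The same proof works in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

This article gives an elementary proof of Bryant's embedding theorem
\cite[Propositions~3 and~4]{Br}.

In Bryant's terminology, a \emph{unimodular surface}~$(X,\Upsilon)$
consists of a complex surface and a holomorphic $2$-form on it without
zeros. A \emph{unimodular CR-structure} on a $3$-manifold~$M$ is a closed
complex $2$-form~$\Psi$ such that $\operatorname{Re}\Psi$
and~$\operatorname{Im}\Psi$ are everywhere linearly independent. The
theorem says that, if~$M$ and~$\Psi$ are real-analytic, then
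$\Psi=\phi^*\Upsilon$ for some real-analytic embedding~$\phi$ of~$M$ into
a unimodular surface, and any two such embeddings $\phi_1$, $\phi_2$
differ by a unique germ~$\Phi$ of a biholomorphism preserving the
$2$-forms. Neither compactness, orientability, nor nondegeneracy of the
Levi form is assumed. Curry~\cite{Cu} has recently shown that existence
can fail, even locally, when~$\Psi$ is only smooth.

The proof in~\cite{Br} applies the Cartan--K\"ahler Theorem to two
exterior differential systems and ends with a patching argument, which
is indicated briefly. The theorem can also be deduced from the
Andreotti--Fredricks embedding theorem for real-analytic
CR-manifolds~\cite{AF} and the extension theorem for real-analytic
CR-functions~\cite{To}, or by taking a slice transverse to the kernel
of~$\Psi$ in the Whitney--Bruhat complexification of~$M$~\cite{WB}.
Each route depends on assembling a complex manifold from local
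pieces, which must be shrunk until the identifications are consistent
and the quotient is Hausdorff.

That step does not occur here. The surface~$X$ is a neighborhood of the
zero section in a smooth line bundle~$N\subset TM$. In
Section~\ref{sec: displacement}, each real-analytic form or map~$F$
on~$M$ is given an extension~$\hat F$ to such a neighborhood. The value
of~$\hat F$ at~$v\in N_p$ may be thought of as the value of~$F$ at
`$p+\iC v$'. In Section~\ref{sec: embedding}, the two halves of the
theorem are proved by the formulae
\begin{equation}
\Phi=\hat\phi_2\circ\hat\phi_1^{-1}
\qquad\text{and}\qquad
\Upsilon=\hat\Psi .
\end{equation}
Apart from a partition of unity and the implicit function theorem, the
only substantial tool is the flow-box theorem: a holomorphic vector field
is a coordinate vector field near any point where it is nonzero. This is
used once, and not at all for uniqueness.
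Section~\ref{sec: generalizations} treats higher dimensions.

The ingredients have well-known antecedents. Finding local
CR-coordinates by complexifying a vector field is classical~\cite{AH}.
Continuing geodesics to imaginary time is the idea behind the adapted
complex structures of Guillemin and Stenzel~\cite{GS} and Lempert and
Sz\H{o}ke~\cite{LS}; see also Bielawski~\cite{Bi} and especially Hall and
Kirwin~\cite{HK}. The closest work is that of Tomassini and
Venturini~\cite{TV1,TV2}, who continue the Reeb flow, and other
transverse flows with analytic orbits, to imaginary time, an idea that
they credit to Duchamp and Kalka. They work inside an ambient complex
manifold that is already available: in~\cite{TV1} its existence and
uniqueness are quoted from~\cite{AF}. Exponential maps that are
holomorphic only along the fibers are used by
Demailly~\cite[\S1]{De}.

What is added here is the observation that such a continuation
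\emph{proves} existence and uniqueness, and that the curves to be
continued are supplied by the familiar device of averaging charts with a
\emph{smooth} partition of unity. In particular, no real-analytic metric
or connection is needed. This matters, because these are usually obtained
from Grauert's embedding theorem~\cite{Gr}, whose proof starts from a
complexification of~$M$.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Imaginary displacement}\label{sec: displacement}

Manifolds are Hausdorff and paracompact. An embedding is an immersion
that is a homeomorphism onto its image, which need not be closed. The
real tangent spaces of a complex manifold are regarded as complex vector
spaces.

On a unimodular surface, the Cauchy--Riemann equations for a
function~$f$ read $\d f\w\Upsilon=0$. Hence a smooth map between
unimodular surfaces that pulls back one $2$-form to the other pulls back
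holomorphic functions to holomorphic functions, and so is holomorphic.
Such a map is called \emph{unimodular}.

From now on, $\Psi$ is a real-analytic unimodular CR-structure on a
real-analytic $3$-manifold~$M$.

\subsection{A transverse line bundle}\label{ssec: N}
If~$\mu$ is a local volume form on~$M$, then
$\Psi=(A+\iC B)\lhk\mu$ for linearly independent real vector fields $A$
and~$B$. They span a $2$-plane field~$D$ that does not depend on~$\mu$.
Fix a smooth line bundle~$N\subset TM$ complementary to~$D$. Identify~$M$
with the zero section of the $4$-manifold~$N$, so that
$T_pN=T_pM\oplus N_p$ for~$p\in M$.

For $u\in T_pM$ and $v\in N_p$,
\begin{equation}\label{eq: transverse}
(u+\iC v)\lhk\Psi=0\qquad\text{implies}\qquad u=v=0.
\end{equation}
Indeed, the hypothesis says that $u+\iC v=c\,(A+\iC B)$ for some
$c\in\bbC$. Then $v=(\operatorname{Im}c)A+(\operatorname{Re}c)B$ lies in
$N_p\cap D_p=0$, and so~$c=0$.

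\subsection{Averaged charts}\label{ssec: charts}
Cover~$M$ by real-analytic charts $x_j:V_j\to\bbR^3$, and
let~$(\rho_j)$ be a smooth, locally finite partition of unity with
$\supp\rho_j\subset V_j$. For $p\in M$ and~$q$ near~$p$, set
\begin{equation}\label{eq: lambda}
\lambda_p(q)=\sum_j\rho_j(p)\,(\d x_j)_p^{-1}\bigl(x_j(q)-x_j(p)\bigr)
\ \in\ T_pM .
\end{equation}
Since the weights depend only on~$p$, this is \emph{real-analytic}
in~$q$. It vanishes at~$q=p$, where its $q$-derivative is the identity.
Thus $\lambda_p$ is a real-analytic chart centered at~$p$. For
$v\in N_p$ and small real~$t$, set
\begin{equation}
e_t(v)=\lambda_p^{-1}(tv)\ \in\ M .
\end{equation}
By the implicit function theorem, this is smooth in~$(t,v)$ near each
point of~$\{0\}\times N$.

\subsection{The extension}\label{ssec: extension}
Let~$U\subset M$ be open, and let~$F$ be either a complex $k$-form on~$U$
or a map from~$U$ to a complex manifold~$Y$. (For maps, pullback means
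composition.) For each $v\in N$ over~$U$, the curve
\begin{equation}\label{eq: curve}
t\longmapsto (e_t^*F)(v)
\end{equation}
is defined for small real~$t$. It takes values in the fixed complex
vector space $\bbC\otimes\Lambda^kT_v^*N$ in the first case and in~$Y$
in the second.

\begin{definition}[Imaginary displacement]\label{def: hat}
If the germ of~\eqref{eq: curve} at~$t=0$ extends holomorphically to the
disc~$|t|<2$, then $\hat F(v)$ is the value of the extension at~$t=\iC$.
\end{definition}

By the identity theorem there is at most one such extension. So~$\hat F$
is unambiguously defined, and all of its properties can be checked in a
single chart.

\begin{proposition}[Basic properties]\label{prop: hat}
If~$F$ is real-analytic, then~$\hat F$ is defined and smooth on a
neighborhood of~$U$ in~$N$. Moreover, for a real-analytic map
$\phi:U\to Y$,
\begin{enumerate}
\item $\hat\phi=\phi$ on~$U$, and the differential of~$\hat\phi$
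at~$p\in U$ is $(u,v)\mapsto\d\phi(u)+\iC\,\d\phi(v)$;
\item $\widehat{\phi^*G}=\hat\phi^*G$ near~$U$, for any holomorphic form
or holomorphic map~$G$ defined near~$\phi(U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix~$p_0\in U$, and use a real-analytic chart to identify a neighborhood
of~$p_0$ with an open set in~$\bbR^3\subset\bbC^3$. For~$p$ near~$p_0$,
only the finitely many~$j$ with $p_0\in\supp\rho_j$ contribute
to~\eqref{eq: lambda}. These~$x_j$, together with~$F$, extend
holomorphically to a ball about~$p_0$ in~$\bbC^3$. Denote the extension
of~$F$ by~$F^\bbC$.

Now~$\lambda_p(q)$ is defined for real~$p$ and complex~$q$ near~$p_0$,
and it is smooth in~$(p,q)$ and holomorphic in~$q$. By the implicit
function theorem, the equation $\lambda_p(q)=\xi$ has a locally unique
solution
\begin{equation}\label{eq: E}
q=E(p,\xi)=p+\xi+O\bigl(|\xi|^2\bigr),
\end{equation}
which is smooth near $(p_0,0)\in\bbR^3\times\bbC^3$ and holomorphic
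in~$\xi$. The formula $e_t(v)=E(p,tv)$ therefore extends~$e_t$ to all
complex~$t$ with~$|t|<2$, as a map from a fixed neighborhood of~$p_0$
in~$N$ into the ball. The extension is smooth in~$(t,v)$ and holomorphic
in~$t$. Its partial derivatives along~$N$ are also holomorphic in~$t$,
since they commute with~$\partial/\partial\bar t$. Thus
$(e_t^*F^\bbC)(v)$ is the extension required by
Definition~\ref{def: hat}, and
\begin{equation}\label{eq: localhat}
\hat F=e_{\iC}^*F^\bbC\qquad\text{near $p_0$ in $N$.}
\end{equation}
This is smooth. Statement~(1) follows from~\eqref{eq: E} and
$\hat\phi(v)=\phi^\bbC\bigl(E(p,\iC v)\bigr)$. Statement~(2) follows
from~\eqref{eq: localhat} and $(\phi^*G)^\bbC=(\phi^\bbC)^*G$.
\end{proof}

\begin{proposition}[Displacing a realization]\label{prop: realization}
Let $(Y,\Upsilon)$ be a unimodular surface and let $\phi:U\to Y$ be a
real-analytic map with $\phi^*\Upsilon=\Psi$. Then, on a neighborhood
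of~$U$ in~$N$, the map~$\hat\phi$ is a local diffeomorphism and
$\hat\phi^*\Upsilon=\hat\Psi$.
\end{proposition}

\begin{proof}
The equation is Proposition~\ref{prop: hat}(2). Suppose that~$(u,v)$ lies
in the kernel of~$\d\hat\phi$ at a point of~$U$, so that
$\d\phi(u)+\iC\,\d\phi(v)=0$. Since~$\Upsilon$ is complex bilinear,
\[
(u+\iC v)\lhk\Psi
=\Upsilon\bigl(\d\phi(u)+\iC\,\d\phi(v),\ \d\phi(\,\cdot\,)\bigr)=0,
\]
and~\eqref{eq: transverse} gives $u=v=0$. As~$N$ and~$Y$ both have real
dimension~$4$, the differential~$\d\hat\phi$ is invertible along~$U$.
\end{proof}

\section{The embedding theorem}\label{sec: embedding}

\subsection{Uniqueness and existence}\label{ssec: main}
For uniqueness, Proposition~\ref{prop: realization} is applied to the two
given embeddings.

\begin{proposition}[Uniqueness]\label{prop: unique}
For $k=1,2$, let $\phi_k$ be a real-analytic embedding of~$M$ into a
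unimodular surface $(X_k,\Upsilon_k)$ with $\phi_k^*\Upsilon_k=\Psi$.
Then there is a unimodular biholomorphism~$\Phi$ from an open
neighborhood of~$\phi_1(M)$ onto an open neighborhood of~$\phi_2(M)$ with
$\Phi\circ\phi_1=\phi_2$. Any holomorphic map~$\tilde\Phi$, defined
near~$\phi_1(M)$ and satisfying $\tilde\Phi\circ\phi_1=\phi_2$, agrees
with~$\Phi$ on a neighborhood of~$\phi_1(M)$.
\end{proposition}

\begin{proof}
Near~$M$, each map $g=\hat\phi_k$ is a local diffeomorphism that
embeds~$M$. As in the tubular neighborhood theorem, it follows that~$g$
is injective near~$M$; here is the argument. Give~$X_k$ a smooth
Riemannian metric. Since~$g$ embeds~$M$, for each~$p\in M$ there is a
ball $B\bigl(g(p),3r_p\bigr)$ on which~$g$ has a smooth right
inverse~$s_p$ such that $s_p\bigl(g(q)\bigr)=q$ whenever $q\in M$
and~$g(q)$ is in the ball. Put $B_p=B\bigl(g(p),r_p\bigr)$. If~$B_p$
meets~$B_q$ and $r_q\le r_p$, then~$s_p$ is defined on all of the
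connected set~$B_q$. The subset of~$B_q$ on which $s_p=s_q$ is open and
closed and contains~$g(q)$, so it is~$B_q$. Thus the maps~$s_p|_{B_p}$
define one right inverse of~$g$, and its image is an open neighborhood
of~$M$ on which~$g$ is injective.

Hence $\hat\phi_1$ and~$\hat\phi_2$ map a common neighborhood of~$M$
in~$N$ diffeomorphically onto open sets, with
$\hat\phi_1^*\Upsilon_1=\hat\Psi=\hat\phi_2^*\Upsilon_2$. The
diffeomorphism $\Phi=\hat\phi_2\circ\hat\phi_1^{-1}$ is then unimodular,
hence biholomorphic, and $\Phi\circ\phi_1=\phi_2$. Finally,
Proposition~\ref{prop: hat}(2) with $G=\tilde\Phi$ gives
$\tilde\Phi\circ\hat\phi_1=\hat\phi_2$ near~$M$, so $\tilde\Phi=\Phi$
near~$\phi_1(M)$.
\end{proof}

For existence, Proposition~\ref{prop: realization} is applied to local
maps into~$\bbC^2$, which carries the standard
form~$\Upsilon_0=\d z^1\w\d z^2$.

\begin{proposition}[Existence]\label{prop: exist}
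Some open neighborhood~$X$ of~$M$ in~$N$ has a complex structure for
which $(X,\hat\Psi)$ is a unimodular surface. The zero section
$\phi:M\to X$ is a real-analytic embedding, and $\phi^*\hat\Psi=\Psi$.
\end{proposition}

\begin{proof}
In a real-analytic chart at~$p\in M$, extend~$\Psi$ to a closed
holomorphic $2$-form~$\Psi^\bbC$ near~$p$ in~$\bbC^3$. It is the
contraction of the standard volume form with a holomorphic vector
field~$Z$, and $Z(p)\not=0$. By the flow-box theorem, there are
holomorphic coordinates $(w^1,w^2,w^3)$, centered at~$p$ and ranging over
a polydisc, in which $Z=\partial/\partial w^3$. Then
$\Psi^\bbC=f\,\d w^1\w\d w^2$, and~$f$ is independent of~$w^3$
because~$\Psi^\bbC$ is closed. Therefore
\[
z=\Bigl(\int_0^{w^1}f(\zeta,w^2)\,\d\zeta\,,\ w^2\Bigr)
\]
restricts to a real-analytic map from a neighborhood of~$p$ in~$M$
to~$\bbC^2$ such that $z^*\Upsilon_0=\Psi$.

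By Proposition~\ref{prop: realization}, $p$ has an open
neighborhood~$X_p$ in~$N$ on which~$\hat z$ is a diffeomorphism onto an
open subset of~$\bbC^2$ and $\hat z^*\Upsilon_0=\hat\Psi$. Let~$X$ be the
union of the sets~$X_p$. The transition maps between the charts~$\hat z$
preserve~$\Upsilon_0$, so they are holomorphic. Thus~$X$ is a complex
surface. In the chart~$\hat z$, the form~$\hat\Psi$ is~$\Upsilon_0$ and
the zero section is the real-analytic map~$z$. This proves the remaining
assertions.
\end{proof}

\subsection{The nondegenerate case}\label{ssec: nondeg}
The theorem is now proved. It is worth recording what it says about
coframings, and how explicit the construction then becomes.

\begin{remark}[Prescribed coframings]\label{rem: coframings}
Let $\theta=\bar\theta$ and~$\eta$ be real-analytic $1$-forms on~$M$ with
$\theta\w\eta\w\bar\eta\not=0$ that satisfy the structure equations
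\begin{equation}\label{eq: streqs}
\d\theta=\iC\,\eta\w\bar\eta,
\qquad
\d\eta=2\iC\,\theta\w(a\,\eta+b\,\bar\eta)
\end{equation}
of~\cite{Br}. Then $\Psi=\theta\w\eta$ is a unimodular CR-structure, and
$D=\ker\theta$ is a contact plane field. Since~$D$ becomes the complex
tangent bundle of~$M$ in~$X$, Proposition~\ref{prop: exist} realizes~$M$
as a strictly pseudoconvex hypersurface.

Its canonical coframing is, by definition, the pair $(\theta',\eta')$
with~$\theta'$ real, $\theta'\w\eta'=\Psi$, and
$\d\theta'=\iC\,\eta'\w\bar\eta'$. The first two conditions give
$\theta'=c\,\theta$ and $\eta'=c^{-1}\eta+m\,\theta$ with~$c$ real. The
third, taken modulo~$\theta$, gives $c^3=1$, and it then gives~$m=0$.
So the canonical coframing is the prescribed one.
\end{remark}

\begin{example}[A formula for the volume form]
The arguments above used only that, locally, $e_t(v)=E(p,tv)$, where~$E$
is smooth, is holomorphic in $\xi\in\bbC\otimes N_p$, and has the
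expansion~\eqref{eq: E}. In the setting of Remark~\ref{rem: coframings},
let~$T$ be the Reeb vector field, so that $\theta(T)=1$ and~$\eta(T)=0$.
Since~$T$ is real-analytic, one may take $N=\bbR T\simeq M\times\bbR$ and
$e_t(sT_p)=\exp(tsT)(p)$, and no averaging is needed. Here
$e_t^*\theta=\theta+t\,\d s$, while~$e_t^*\eta$ has no $\d s$-term, so
Taylor's formula in~$t$ gives
\begin{equation}
\hat\Psi=(\theta+\iC\,\d s)\w
\sum_{k=0}^\infty\frac{(\iC s)^k}{k!}\,\Lie_T^k\,\eta
\end{equation}
near~$s=0$, where~$\Lie_T$ is the Lie derivative.
\end{example}

\section{Generalizations}\label{sec: generalizations}

The analogous theorem for strictly pseudoconvex hypersurfaces in higher
dimensions is stated in~\cite[\S4.1]{Br}, with the proof left to the
reader. The argument above proves it, again with no condition on the
Levi form.

Let~$\Psi$ be a closed, real-analytic, complex $(n{+}1)$-form on a
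real-analytic manifold~$M^{2n+1}$. Assume that, locally,
\begin{equation}
\Psi=\theta\w\eta_1\w\cdots\w\eta_n\,,
\end{equation}
where~$\theta$ is real and the forms $\theta$, $\eta_j$, $\bar\eta_j$ are
linearly independent.

\begin{proposition}[All dimensions]
There exist a complex $(n{+}1)$-manifold~$X$, a holomorphic volume
form~$\Upsilon$ on~$X$, and a real-analytic embedding $\phi:M\to X$ with
$\phi^*\Upsilon=\Psi$. They are unique in the sense of
Proposition~\ref{prop: unique}.
\end{proposition}

\begin{proof}
Let~$N$ be a smooth line bundle complementary to $D=\ker\theta$. Apart
from notation, only two steps depended on the dimension.

The first is~\eqref{eq: transverse}. If $(u+\iC v)\lhk\Psi=0$, then
$\theta$ and the~$\eta_j$ vanish on $u+\iC v$. Since~$\theta$ is real,
$\theta(v)=0$, and so~$v=0$. The real vector~$u$ is then annihilated by
$\theta$, $\eta_j$, and~$\bar\eta_j$, and so~$u=0$.

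The second is the construction of~$z$. The local holomorphic
extension~$\Psi^\bbC$ is nonzero and decomposable, because the Pl\"ucker
relations persist under analytic continuation. Its kernel is thus a
holomorphic distribution of rank~$n$, which is involutive
because~$\Psi^\bbC$ is closed. The holomorphic Frobenius theorem gives
coordinates $w^1,\ldots,w^{2n+1}$ in which this kernel is defined by
$\d w^1=\cdots=\d w^{n+1}=0$. Then
$\Psi^\bbC=f\,\d w^1\w\cdots\w\d w^{n+1}$, and closedness shows that~$f$
depends only on $w^1,\ldots,w^{n+1}$. Take
$z=\bigl(\int f\,\d w^1,\,w^2,\ldots,w^{n+1}\bigr)$, as before.
\end{proof}

\end{document}
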